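# Superfluid crossover of trapped Coulomb bosons in two and three dimensions: a proof at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of 150 trapped Coulomb bosons found that superfluidity sets in at a lower temperature in 3D than in 2D. We prove this for the same Hamiltonian and estimator, at every fixed coupling and all sufficiently large particle numbers $N$. In 3D, the large-$N$ superfluid fraction is controlled by a power of the degeneracy parameter, and the crossover temperature stays bounded. In 2D, the superfluid fraction tends to one at all temperatures up to $N^{1/5}$ in oscillator units. The ratio of the two crossover temperatures therefore diverges. We also bound the local superfluid density.

## I. Introduction

In a finite system, superfluidity shows up as a reduction of the moment of inertia. Dornheim, Filinov and Bonitz [1] computed this reduction by path integral Monte Carlo for $N=150$ trapped Coulomb bosons at three couplings. The crossover occurred at a lower temperature in 3D than in 2D, and they attributed the shift to quantum degeneracy.

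Analytical results for the moment of inertia cover the ideal gas and the Hartree–Fock approximation [2]. Later simulations treated trapped dipoles and the homogeneous charged Bose gas [3]. Rigorous results include ground-state superfluidity in the Gross–Pitaevskii limit [4], upper bounds on the condensation temperature of dilute gases [5], and, in recent preprints, condensation of dilute hard spheres [6]. None of them controls the superfluid fraction of Coulomb bosons at fixed coupling and positive temperature.

In this work we obtain such control in both dimensions, without any mean-field approximation.

## II. Model and proof idea

We consider $N$ bosons in $d=2,3$ in the canonical ensemble at temperature $T=1/\beta$. In oscillator units,
$$H=-\tfrac12\sum_k\nabla_k^2+V,\qquad V=\tfrac12\sum_k r_k^2+\lambda\sum_{k<l}v_{kl},$$
where $v(r)=1/|r|$ and $v_{kl}=v(r_k-r_l)$. We write $D(f)=\iint f(x)v(x-y)f(y)$, and $Z$ for the partition function.

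Let $\mathbb E$ be the average over world lines $X_t=(r_k(t))$, with action $S$. Their law is invariant under translation and reversal of imaginary time. Given the unordered configurations at several times, the pieces in between are independent. With $\xi(r)=e_z\times r$, the area estimator [7] used in Ref. [1] is
$$\gamma_{\rm sf}=\frac{\mathbb EA^2}{\beta I}=1-\frac{\beta\langle L_z^2\rangle}{I},\qquad A=\sum_k\int_0^\beta\xi(r_k)\cdot dr_k,\qquad I=\Big\langle\sum_k r_{k\perp}^2\Big\rangle .$$

In 3D we extend Leggett's variational bound [8] to a trial phase that depends on two time slices. In 2D we reconnect world lines along random rings around the trap, and show that this changes $A$ at little statistical cost.

Several tools are borrowed:

- reflection positivity and trace Hölder inequalities [9];
- the exclusion of overcrowding by averaging over particle positions [10];
- charge smearing [11] and Fock-space localization [12];
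- second moments along unpredictable paths [13]. As we understand it, moving world lines along such paths is also the mechanism of Ref. [6].

We use Khasminskii's lemma [14] in the following form. If the conditional mean of the remaining part of a nonnegative additive functional $F$ never exceeds $m$, then $\mathbb Ee^{F/2m}\le2$.

## III. Results

### A. Superfluid crossover in 2D and 3D

In 3D the classical cloud has radius $R=(\lambda N)^{1/3}$ and density $\bar n=3/(4\pi\lambda)$. Its degeneracy parameter is $\chi=\bar n(2\pi\beta)^{3/2}$.

**Theorem 1 (3D).** There is an absolute constant $C$ such that, for all $N\ge2$, $\lambda>0$ and $T>0$,
$$\gamma_{\rm sf}^2\le C(1+\beta)\left[\chi^{1/18}+(T/R^2)^{1/6}+N^{-1/6}\right].\tag{1}$$

**Theorem 2 (2D).** For every fixed $\lambda>0$,
$$\lim_{N\to\infty}\ \inf_{0<T\le N^{1/5}}\gamma_{\rm sf}=1 .$$

Define the crossover temperature by $T_d=\inf\{T:\gamma_{\rm sf}\le\frac12\}$. The quantity $(1+\beta)\chi^{1/18}$ is small when $T$ is a large multiple of $\max(\lambda^{-2/3},\lambda^{-2/39})$. Hence, for every $\lambda>0$ and all $N\ge N_0(\lambda)$,
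$$T_3\le C\max(\lambda^{-2/3},\lambda^{-2/39}),\qquad T_2\ge N^{1/5}.\tag{2}$$

Section B proves Theorem 1. Sections C and D prove Theorem 2.

### B. Degeneracy bound in 3D

Put $\tau=\beta/2$, and let $\|\cdot\|$ be the $L^2$ norm on path space.

**Lemma 1.** Let $\Theta(X,Y)=-\Theta(Y,X)$ be smooth, bounded together with its derivatives, and permutation symmetric in each argument. Set $w=\xi(X)+\nabla_X\Theta$ and
$$\mathcal N^2=\mathbb E\big[(1+\beta)|w|^2+\beta|\nabla_Xw|^2\big](X_0,X_\tau).$$
Then $\gamma_{\rm sf}\le C\mathcal N/\sqrt I$.

*Proof.* We may replace $v$ by the smooth superharmonic function $(r^2+a^2)^{-1/2}$ and let $a\to0$ at the end.

*Reflection.* Define $B_t=\int_t^{t+\tau}\xi\cdot dX-\Theta(X_t,X_{t+\tau})$, so that $A=B_0+B_\tau$. Given the two unordered slices, $B_0$ and $-B_\tau$ are independent and identically distributed. Thus $\mathbb EB_0B_\tau\le0$, and $\|A\|\le\|G\|$ for
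$$G=B_0-B_\tau=A_--2\Theta_0 .$$
Here $A_-=(\int_0^\tau-\int_\tau^\beta)\,\xi\cdot dX$ and $\Theta_0=\Theta(X_0,X_\tau)$.

*Rotation.* Rotate $X_t$ by the angle $\alpha\min(t,\beta-t)$. This leaves $V$ unchanged and changes $S$ by $\alpha A_-+O(\alpha^2)$. Therefore $\mathbb E[A_-F]=\mathbb E\,\partial_\alpha F$, which gives
$$\mathbb EA_-^2=\beta I,\qquad \mathbb E[A_-G]=\beta\,\mathbb E[\xi\cdot w]\le\beta\sqrt I\,\mathcal N .\tag{3}$$

*The term $\mathbb E[\Theta_0G]$.* Write $w_t=w(X_t,X_{t+\tau})$. Differentiating $B_t$ shows that $G=(\int_0^\tau-\int_\tau^\beta)\,w_t\circ dX_t$, a Stratonovich integral. For $0<t<\tau$, put $s=\min(t,\tau-t,1)$ and
$$P_\pm=\frac{X_{t\pm s}-X_t}{s}-\int_0^s\Big(1-\frac us\Big)\nabla V(X_{t\pm u})\,du .$$

Given the path on $[\tau,\beta]$, the remainder is a diffusion bridge. With $K_t=e^{-tH}$, its forward drift is $\nabla\log K_{\tau-t}(X_t,X_\tau)$, and its time-reversed drift is $\nabla\log K_t(X_t,X_0)$. Differentiating the Feynman–Kac formula identifies these drifts with the conditional means of $P_\pm$. The mean Stratonovich velocity is half their difference [15]. The two halves of $G$ contribute equally, so
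$$\mathbb E[\Theta_0G]=\int_0^\tau\mathbb E\big[\Theta_0\,w_t\cdot(P_+-P_-)\big]\,dt .\tag{4}$$

Given $X_t$ and the unordered $X_{t+\tau}$, the variables $w_t\cdot P_\pm$ are independent and identically distributed. Consequently
$$\|w_t\cdot(P_+-P_-)\|\le\|\delta(w)\|,\qquad \delta(w):=w_t\cdot(P_++P_-)+\operatorname{div}_Xw_t .$$
Now $-(P_++P_-)$ is the gradient of $S$ under the shift $X_{t+u}\to X_{t+u}+z(1-|u|/s)_+$. Two integrations by parts in $z$ give
$$\|\delta(w)\|^2=\mathbb E\Big[\frac2s|w_t|^2+\int_{-s}^s\Big(1-\frac{|u|}s\Big)^2w_t\cdot\nabla\nabla V(X_{t+u})\,w_t\,du+\sum_{a,b}\partial_aw_b\,\partial_bw_a\Big].$$

Apply this identity to the fields $w_k=f_ke_i$ with scalar $f_k$, and sum over $i=1,2,3$. The Hessian term becomes
$$3\sum_kf_k^2+\lambda\sum_{k<l}(f_k-f_l)^2\Delta v(r_k-r_l)\le3|f|^2 .$$
The Coulomb interaction thus drops out of the bound. Since $\delta$ is linear and every $w$ is a sum of three such fields,
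$$\|\delta(w)\|\le C\big(s^{-1/2}\|w\|+\|\nabla_Xw\|\big).$$

Equation (4) is therefore at most $C\sqrt\beta\,\mathcal N\|\Theta_0\|$ in modulus. Also $2\|\Theta_0\|\le\sqrt{\beta I}+\|G\|$. With Eq. (3), this gives $\|G\|^2\le C\beta(\sqrt I\,\mathcal N+\mathcal N^2)$. The claim follows because $\gamma_{\rm sf}\le1$. ∎

*Proof of Theorem 1.* Let $\varepsilon$ be the square bracket in Eq. (1). We may assume that it is small. Divide space into cubes $c$ of side $\ell=\sqrt\beta\,\varepsilon^{-3}$, and note that $\ell\le C\varepsilon^3\lambda^{1/3}$. Let $M$ be the number of particles that share their cube with another particle.

*Most particles are isolated.* Let $\mu$ be the uniform density $\bar n$ on the ball of radius $R$. The function $\zeta=r^2/2+\lambda v*\mu-3R^2/2$ vanishes on the ball and is at least $(r-R)^2/2$ outside it.

Split $v$ into $y(r)=e^{-r/\lambda^{1/3}}/r$ and a positive definite remainder. Completing the square in the remainder gives
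$$V\ge E_0+\sum_k\zeta(r_k)+\lambda\sum_{k<l}y(r_k-r_l)-CN\lambda^{2/3},$$
where $E_0=\frac12\int r^2\mu+\frac\lambda2D(\mu)$. The pair term is at least $c_0\lambda M/\ell$, with $c_0>0$.

For a lower bound on $Z$, keep only the identity permutation and apply Jensen's inequality to free bridges started uniformly in the ball:
$$Z\ge\frac{(N/\chi)^N}{N!}\,e^{-\beta E_0-CN\beta^2}.$$

Put $O=(1+c_0\beta\lambda/\ell)M+\frac\beta2\sum_k\zeta(r_k)$. Neumann bracketing on the cubes gives
$$\operatorname{Tr}e^{-\beta H+O}\le e^{-\beta E_0+CN\beta\lambda^{2/3}}\chi^{-N}\prod_c\Big[1+\chi q_c+\sum_{m\ge2}(e\chi q_c)^m\Big],$$
where $q_c=(1+\ell/\sqrt{2\pi\beta})^3e^{-\beta\min_c\zeta/2}$. Here $\chi q_c\le C\varepsilon^9$ and $\chi\sum_cq_c\le N(1+C\varepsilon^3)$.

Since $\beta\le C\lambda^{2/3}$, the Peierls–Bogoliubov inequality yields $\langle O\rangle\le CN(\varepsilon^3+\beta\lambda^{2/3})$. For every position of the grid, therefore,
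$$\langle M\rangle\le CN\varepsilon^3,\qquad\Big\langle\sum_k\zeta(r_k)\Big\rangle\le CNR^2\varepsilon .\tag{5}$$

*Two sum rules.* Let $x$ be a coordinate of particle 1. Expand $\mathbb E[x(0)x(\tau)]$ in eigenstates, allowing intermediate states of any symmetry. The inequality $e^{-\tau\omega}\ge1-\tau\omega$ and the $f$-sum rule give
$$\mathbb E|r_k(\tau)-r_k(0)|^2\le3\tau .\tag{6}$$
The virial theorem and Jensen's inequality give $N\langle r_1^2\rangle\ge\lambda N(N-1)/(4\langle r_1^2\rangle^{1/2})$. Hence $I\ge NR^2/C$.

*The trial phase.* Let $f_c$ be a smooth cutoff supported in $c$, equal to one outside a boundary layer of width $\varepsilon\ell$. Put $N_c(X)=\sum_kf_c(x_k)$. Let $F$ be smooth, equal to one on $[0,\frac32]$ and zero beyond 2. With $z_c$ the cube centers, take
$$\Theta=\sum_{|z_c|\le3R}F(N_c(X))\,F(N_c(Y))\sum_{k,l}f_c(x_k)f_c(y_l)\,\xi(z_c)\cdot(y_l-x_k).$$

Write $x=r_k(0)$ and $y=r_k(\tau)$. There are three cases.

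1. If $x$ lies outside the cubes used, then $|w_k|^2\le8\zeta(x)$.
2. If $x$ and $y$ lie in the same used cube and the particle is alone there at both times, then
$$|w_k|^2\le C\ell^2+CR^2\Big[\mathbf 1(x\text{ or }y\text{ in the layer})+\frac{|x-y|^2}{\varepsilon^2\ell^2}\Big].$$
3. Otherwise, $|w_k|^2\le CR^2/\varepsilon^2$.

Average over the position of the grid. The layer has probability $O(\varepsilon)$. By Eqs. (5) and (6), case 3 has probability $O(\varepsilon^3)$. So $\mathbb E|w|^2\le CNR^2\varepsilon$ for some grid.

Finally, $\sum_k|\nabla f_c(x_k)|^2\le CN_c/(\varepsilon\ell)^2$, and $N_c\le2$ on the support of $F$. This gives the pointwise bound
$$\beta|\nabla_Xw|^2\le C\beta N\big(1+R^2\varepsilon^{-4}\ell^{-2}\big)\le CNR^2\varepsilon .$$
Lemma 1 now gives Eq. (1). ∎

### C. Local density in 2D

From here on $\lambda$ is fixed and $T\le N^{1/5}$. The classical equilibrium density is
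$$\mu(r)=\frac2{\pi^2\lambda}\sqrt{(R^2-r^2)_+},\qquad R=(3\pi\lambda N/4)^{1/3}.$$
It satisfies $r^2/2+\lambda v*\mu=\text{const}+\zeta$, where $\zeta\ge0$ vanishes on the disc. The density is of order $R$. The healing length is $b=R^{-1/3}$, so $Rb=b^{-2}$ and $b^2\ll\beta$.

Fix a small $\epsilon>0$. We use $\Lambda=\log^2N$ and the scales
$$\sqrt{t_2}=bN^{-3\epsilon},\qquad\sqrt{t_1}=bN^{-5\epsilon},\qquad h=bN^{-6\epsilon},\qquad\ell=bN^{-7\epsilon}.$$
The following conventions apply, uniformly in $T$.

- $\lesssim$ allows a constant times a power of $\Lambda$.
- $\preceq$ allows a constant times $N^{C\epsilon}$, with $C$ absolute.
- "W.o.p." means outside an event of probability $O(N^{-m})$ for every $m$. Polynomially many such statements hold simultaneously.

Define $\Phi_k(x)=x^2/2+\lambda\sum_{l\ne k}v(x-r_l)$. For a compactly supported probability density $p$, put $\Phi_k(p)=\int p\,\Phi_k$ and $K(p)=\frac12\int|\nabla\sqrt p|^2$.

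Let $\operatorname{Tr}'$ be the trace in which particle 1 is distinguishable. Positivity of the heat kernel gives $\operatorname{Tr}'e^{-\beta H}\le NZ$. For $s\le\beta$ and a potential $U$ symmetric in particles $2,\dots,N$, Hölder's inequality for traces gives
$$\mathbb E\,e^{\int_0^sU(X_t)dt}\le\big(\operatorname{Tr}'e^{-\beta(H-U)}/Z\big)^{s/\beta}.\tag{7}$$
If $U$ is fully symmetric, the bosonic trace may be used instead.

Also, $e^{q\cdot r_1}He^{-q\cdot r_1}=H-q^2/2+q\cdot\nabla_1$, and the last term is anti-Hermitian. Trotter's formula and Hölder's inequality give $\mathbb Ee^{q\cdot(r_1(s)-r_1(0))}\le Ne^{sq^2/2}$. By dyadic chaining, for each fixed $s\le b^2$, w.o.p.
$$|r_k(t)-r_k(0)|\le\Lambda\sqrt s\qquad\text{for all }k\text{ and }t\le s.\tag{8}$$

**Lemma 2.** Let a bar denote the average over $[0,s]$, with $s\le b^2$. Fix $p$, a number $0<\theta\le\frac12$, and a smooth function $0\le g\le1$ supported in a unit disc. Write $g_k=g(r_k)$. Then w.o.p.
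$$\overline{\Phi_k(r_k)-r_k^2/N-\Phi_k(p)}\le K(p)+\Lambda/s,\tag{9}$$
and
$$\overline{\sum_kg_k^2[\Phi_k(r_k)-\Phi_k(p)]}\le\overline{\sum_ke_k+\theta\lambda\sum_{k<l}g_k^2g_l^2[v_{kl}+D(p)]}+\frac\Lambda{\theta s},\tag{10}$$
where $e_k=|\nabla g(r_k)|^2+g_k^2[K(p)+3T\log N]$.

*Proof.* Let $H_j$ be the compression of $H$ to states in which particles $1,\dots,j$ occupy the orbital $\sqrt p$. The min–max principle and kernel positivity give $\operatorname{Tr}e^{-\beta H_j}\le\binom NjZ$.

For Eq. (9), take $U=\Phi_1(r_1)-r_1^2/N-\Phi_1(p)-K(p)$. Then $H-U$ is $H_1$ plus an independent oscillator. The right side of Eq. (7) is at most $N^C$, and Markov's inequality applies.

For Eq. (10), move each particle independently, with probability $\theta g_k^2$, to a point drawn from $p$. Let $\tilde V$ be the mean potential energy afterwards, and take $U=V-\tilde V-\theta\sum_ke_k$.

Apply the isometry $f\mapsto(\sqrt{1-\theta g^2}\,f,\sqrt\theta\,gf)$ to every particle. The kinetic localization error is at most $\theta|\nabla g|^2$ per particle. Hence $H-U$ dominates the compression of
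$$\bigoplus_j\big[H_j+\mathcal K_j+3jT\log N\big],$$
where $\mathcal K_j$ is the Dirichlet kinetic energy of $j$ particles in the unit disc. Thus
$$\operatorname{Tr}e^{-\beta(H-U)}\le Z\sum_j\binom NjN^{-2j}\le eZ .$$
Use Eq. (7) and Markov's inequality, then expand $V-\tilde V$, which is quadratic in $\theta$. ∎

Put $x_k=r_k(0)$. An *admissible shift* adds $d\,(1-t/t_1)_++d'\kappa(t)$ to a path. Here $\kappa$ is the tent function with $\kappa(0)=\kappa(t_2)=0$ and $\kappa(t_1)=1$. The vectors $d,d'$ have the form $x_i-x_j$ and length at most $10h$.

Embed the plane in $\mathbb R^3$. Let $\rho^a$ be the particle density with each charge spread over a sphere of radius $a$, and put $u_a=\lambda v*(\rho^a-\mu)$.

**Lemma 3.** W.o.p. the following hold.

(i) For $t\le b^2\Lambda^{-6}$, all particles lie within distance $CR$ of the origin, and every disc of radius $b$ contains $\lesssim1/b$ of them.

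(ii) For the same times, $|u_b|\lesssim b^{-2}$ on $\mathbb R^3$.

(iii) $\int_0^{t_2}v_{kl}\,dt\le\Lambda\sqrt{t_2}$ for all $k\ne l$ and all admissible shifts of the two paths.

*Proof.* (i) Take $s=b^2\Lambda^{-6}$, so that particles move by at most $b\Lambda^{-2}$. Equation (9), with $p$ spread over the scale $R$, gives $|r_k|\le CR$.

Let $\Phi_k^b$ be $\Phi_k$ with $v$ replaced by $v_b=(r^2+b^2)^{-1/2}$. The function $v_b$ is the potential of the Poisson kernel $b/[2\pi(r^2+b^2)^{3/2}]$. Take for $p$ this kernel centered at $x$ and cut off smoothly at distance $R$, with the missing mass $O(b/R)$ spread over the scale $R$. Then $K(p)\le Cb^{-2}$ and $\Phi_k(p)\le\Phi_k^b(x)+CRb$. Applying Eq. (9) on a fine net of points $x$ gives
$$\overline{\Phi_k(r_k)-\Phi_k^b(x)}\lesssim b^{-2}\qquad\text{for all }k\text{ and }|x|\le CR.\tag{11}$$

Let $Q$ be the largest number of particles in a disc of radius $b$ at time zero. Then $|\nabla\Phi_k^b|\le C(R+Qb^{-2}\log N)$ on $|x|\le CR$. Choose $k$ in a maximal disc and $x=x_k$. The left side of Eq. (11) is at least
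$$c(Q-1)/b-C(R+Qb^{-2}\log N)\,b\Lambda^{-2}.$$
Hence $Q\lesssim1/b$.

(ii) By (i), $|\nabla u_b|\lesssim R$. Up to errors $\lesssim b^{-2}$, the function $u_b$ is constant in time, and $\Phi_k^b=\text{const}+\zeta+u_b$ on the plane. Let $m_+$ be the maximum of $u_b$ on the spheres, and $m_-$ its minimum on the disc $|x|\le R$. Equation (11) gives $m_+-m_-\lesssim b^{-2}$.

Off the spheres $u_b$ is subharmonic, and by neutrality it is $O(|x|^{-2})$ at infinity. If $m_+<0$, the maximum principle would give $u_b+\alpha\,v*\rho^b\le0$ everywhere for small $\alpha>0$. This is false at large $|x|$. So $m_+\ge0$ and $\sup u_b=m_+$. In the same way, $\inf u_b=m_-\le0$. This proves (ii).

(iii) Condition on everything except path $k$ on $(0,t_2)$. We may assume that these data satisfy (i) and Eq. (8). The path is a free bridge weighted by $e^{-\int\Phi_k}$.

The nonnegative quantity $\int(\Phi_k-\Phi_k^b)\,dt$ has free mean $\lesssim\sqrt{t_2}/b=o(1)$. Also $|\nabla\Phi_k^b|\lesssim R+|x|$. Applying Jensen's inequality to the normalization shows that the density relative to the free bridge is at most 2 on paths staying within $b$ of $x_k$.

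For a free bridge and any fixed curve $y(t)$, Khasminskii's lemma gives $\int dt/|r_k-y|$ an exponential tail on the scale $\sqrt{t_2}$. A union bound over pairs and shifts completes the proof. ∎

A thin wall of low density could still block all superflow. The next lemma rules this out. Fix a small $\delta>0$ and tile $|r|\le(1-\delta)R$ by square cells of side $\ell$. Call a cell *bad* if its particle number at time zero differs from $\int_{\rm cell}\mu$ by a fraction larger than $N^{-\epsilon/2}$, and *good* otherwise. Bad cells touching at an edge or corner belong to the same cluster.

**Lemma 4.** W.o.p., every cluster has diameter $\preceq b$, and the fraction of bad cells is $\preceq R^{-1/15}$.

*Proof.* Take scales $z,L$ with $bN^{C_0\epsilon}\le z\le bR^{1/30}$ and $10z\le L\le1$, where $C_0$ is a large absolute constant. We show that each disc of radius $L/2$ contains
$$\preceq(L/z)^2+z/b\tag{12}$$
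bad cells. Choose $C_0$ so that the hidden factor is $O(N^{C_0\epsilon})$. Then $z=bN^{4C_0\epsilon}$ and $L=bN^{6C_0\epsilon}$ leave too few bad cells to connect the center of the disc to its boundary. The choice $z=bR^{1/30}$, $L=1$ gives the stated fraction.

*Step 1: a local inequality.* Take $\sqrt s=\ell N^{-2\epsilon}$ and $\theta=(b/z)^4$. Let $g$ be a radial bump of radius $z$, and put $p=g^2/\int g^2$. Apply Eq. (10) with both functions centered at $y$, for all $y$ in a fine net of the bulk.

The bump contains $\lesssim Rz^2$ particles. Also $\overline{v_{kl}}\preceq1/b$ by Lemma 3(iii), and $T\lesssim z^{-2}$. So every term on the right of Eq. (10) is $\preceq R$. The net may be removed because all terms have polynomial Lipschitz constants in $y$.

Set $a=R^{-1/2}$, $u=u_a$ and $\nu=\rho^a-\mu$. Write points of $\mathbb R^3$ as $(x,x_3)$, and let $p*$ denote convolution in $x$. We have
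$$0\le u-u_b\le\lambda\sum_l\frac{\mathbf 1(|\cdot-r_l|<b)}{|\cdot-r_l|}.$$
Thus $p*|u|\lesssim b^{-2}$, and the mean of $u^2$ over any cube of side $b$ is $\lesssim b^{-4}$.

Divide Eq. (10) by $\int g^2$ and smear the charges. This causes three errors.

- By Newton's theorem, replacing the point-charge potentials by $u$ costs $\lesssim1/a+Ra$ per particle.
- The variation of the weight over a sphere costs $\preceq b^{-2}a/z$ per particle. Here the time average of $|u|$ over a sphere is $\preceq b^{-2}$, by Lemma 3.
- Subtracting $\mu$ from $\rho^a$ costs $\lesssim zb^{-2}$ in total, because $|\nabla\mu|\le C$ in the bulk.

The weighted particle number is $\lesssim R$, so all three errors are $\preceq R/z^2$. We obtain
$$\overline{\int p(x-y)\,[u(x,x_3)-p*u(y,x_3)]\,d\nu}\preceq R/z^2 .\tag{13}$$

*Step 2: field energy.* Let $W(y,x_3)=W_1(|y|/L)W_1(|x_3|/L)$, centered on the disc, with $W_1$ a smooth cutoff equal to one on $[0,1]$. Put $\operatorname{Var}_pF=p*|F|^2-|p*F|^2$. Multiply Eq. (13) by $W(y,0)$ and integrate over $y$. Green's identity and $-\Delta u=4\pi\lambda\nu$ give
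$$\overline{\int\big[W\operatorname{Var}_p\nabla u-\tfrac12\Delta W\operatorname{Var}_pu\big]}\preceq RL^2/z^2 .$$

For $|x_3|>b$, the function $u=u_b$ is harmonic and $\lesssim b^{-2}$. Hence $\operatorname{Var}_pu\lesssim b^{-4}z^2/x_3^2$ for $|x_3|\ge z$. For $|x_3|<z$ we use the mean-square bound of Step 1. The $\Delta W$ term is then $\lesssim b^{-4}z=Rz/b$, and
$$\overline{\int W\operatorname{Var}_p\nabla u}\preceq R\,[(L/z)^2+z/b].\tag{14}$$

*Step 3: the cost of a bad cell.* Since $p*p\ge cp$, the left side of Eq. (14) controls the integral of $|\nabla(u-p*u)|^2$ near the disc. Lemma 3(ii) also gives $|p*(\rho^0-\mu)|\lesssim Rb/z$.

For a bad cell, smooth its indicator inward or outward over a width $\ell N^{-\epsilon}$, and extend it to $|x_3|\le\ell$. This gives a function $f$ with $\int|\nabla f|^2\preceq b$. By Eq. (8), the particles move much less than the smoothing width during $[0,s]$. So $|(\nu-p*\nu)(f)|\succeq Rb^2$ throughout that interval.

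By Cauchy–Schwarz, the cell contributes $\succeq R^2b^3=R$ to Eq. (14). The supports of the functions $f$ have bounded overlap, and Eq. (12) follows. ∎

### D. Exchange cycles in 2D

Let $\mathcal G$ be the event that Lemmas 3 and 4 hold, together with Eq. (8) for $s=t_1,t_2$.

**Reconnection.** For a permutation $\sigma$, add $(x_{\sigma k}-x_k)(1-t/t_1)_+$ to the path leaving $x_k$, and attach it to $x_{\sigma k}$. This defines a group action $\omega\mapsto\sigma\omega$ on world-line configurations. It preserves the unordered slices at $0$ and $t_1$, and multiplies the weight by $e^{S(\omega)-S(\sigma\omega)}$.

On $\mathcal G$ we have two estimates, valid even when the other paths carry admissible shifts.

(a) Changing the admissible shift of one path changes $\int V\,dt$ by $\lesssim\sqrt{t_2}/b=N^{-3\epsilon}$. Indeed, the $\lesssim1/b$ particles within $3b$ each contribute $\lesssim\sqrt{t_2}$. The trap and the remaining particles exert a force $\lesssim R$.

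(b) The mixed difference of $\lambda\int v_{kl}\,dt$ under shifts of paths $k$ and $l$ is at most
$$m_{kl}=\Lambda^C\sqrt{t_2}\,\min\{1,(\sqrt{t_2}/|x_k-x_l|)^3\}.$$
This follows from Lemma 3(iii) for close pairs and from Taylor's formula for distant ones.

**A random ring.** Choose a radius $r_0$ with density $\varpi(r)=R^{-1}\varpi_1(r/R)$, where $\varpi_1$ is a fixed smooth density supported in $[2\delta,1-2\delta]$. Define a closed guide curve by
$$r(\alpha)=r_0+N^{-\epsilon}R\sum_{i\ge2:\ 2^{-i}R\ge b}\ 2^{-i}\sum_jU_{ij}\,\vartheta_{ij}(\alpha).$$
Here $\vartheta_{ij}$ is the unit tent function of half-width $2\pi2^{-i}$ centered at $2\pi j2^{-i}$. The $U_{ij}$ are independent and uniform on $[-1,1]$. Mark $\lceil2\pi r_0/h\rceil$ points on the curve at equally spaced angles, with a uniform random offset.

List the cells containing the marked points. Near a cluster, replace the affected part of the list by a detour along its outer boundary, which is an edge-connected circuit of good cells. By Lemma 4, each marked point produces $\preceq1$ cells, all within distance $\preceq b$ of it.

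For each entry of the list, select a particle of that cell uniformly, without repetition. This is possible because a good cell contains $\succeq1/b$ particles and is visited $\preceq1$ times. The selected particles form a cycle $\sigma$ with steps of length at most $h(1+o(1))$. Its law depends only on $X_0$.

Let $\pi_k$ be the probability that $k$ belongs to the cycle. Marked points have mean density $(\varpi+o(1/R))/h$ per unit area. Away from the clusters, therefore, $\pi_k=(\varpi+o(1/R))/(h\mu)$. Near them $\pi_k\preceq1/(R^2h)$, and only a fraction $\preceq R^{-1/15}$ of the cells is affected. Thus
$$h^2\sum_k\pi_k^2=(1+o(1))\int\frac{\varpi^2}\mu\,d^2r\asymp\frac1R .\tag{15}$$

**Two rings rarely meet.** Take independent cycles $\sigma,\sigma'$, and let $\mathbf E$ be the average over them. Let $j$ be the number of shared particles, and put
$$F=\sum_{k\in\sigma,\ l\in\sigma',\ k\ne l}m_{kl}.$$
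Let $n_*$ be the sum of $\min\{1,(b/\text{distance})^3\}$ over pairs of entries of the two cell lists. For angles $\alpha_i$ spaced by $b/R$,
$$n_*\preceq\sum_i\min\{1,\ b^2/|r(\alpha_i)-r'(\alpha_i)|^2\}.$$

Fix the second guide. For the first, condition on $r_0$ and on all tents touching an initial arc. At $m$ spacings from that arc, an unconditioned tent spreads $r(\alpha_i)$ uniformly over a width $\succeq mb$. The summand there has conditional mean $\preceq1/m$, so the whole remaining sum has conditional mean $\preceq1$. Khasminskii's lemma gives $\mathbf E\exp(n_*/N^{C\epsilon})\le2$.

Given the cell lists, $F\preceq bn_*$, and the $i$th factorial moment of $j$ is at most $(N^{C\epsilon}bn_*)^i$. Also $\sum_lm_{kl}\lesssim N^{-3\epsilon}$ by Lemma 3(i). Consequently
$$\mathbf Ej=\sum_k\pi_k^2,\qquad\mathbf EF\lesssim N^{-3\epsilon}\sum_k\pi_k^2,\qquad\mathbf E\big[(F^2+j(j-1))e^{j+F}\big]\preceq b^2 .\tag{16}$$

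**The cost of inserting a ring.** Define
$$\mathcal L(\omega)=\mathbf E\big[\mathbf 1_{\mathcal G}(\sigma^{-1}\omega)\,e^{S(\omega)-S(\sigma^{-1}\omega)}\big],$$
with $\mathcal L=0$ if $X_0$ violates Lemma 3(i) or Lemma 4. For every observable $f$,
$$\mathbb E[\mathcal Lf]=\mathbb E[\mathbf 1_{\mathcal G}\,\mathbf Ef(\sigma\omega)].\tag{17}$$
The change of variables $\omega\to\sigma\sigma'\omega$ gives $\mathbb E\mathcal L^2\le\mathbb E\,\mathbf E[\mathbf 1_{\mathcal G}(\sigma'\omega)e^\Xi]$, where
$$\Xi=S(\sigma\sigma'\omega)-S(\sigma'\omega)-S(\sigma'^{-1}\sigma\sigma'\omega)+S(\omega).$$

Call a path *exceptional* if it immediately precedes a shared particle in either cycle. There are at most $2j$ such paths. Every other path is unmoved, moved only by $\sigma$, or moved only by $\sigma'$. Its one-body terms cancel in $\Xi$. By (b), the pair terms among these paths total at most $F$.

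By (a), each exceptional path contributes $\lesssim N^{-3\epsilon}$ through the potential. Its kinetic contribution is $\lesssim h/\sqrt{t_1}=N^{-\epsilon}$. Hence $\Xi\le F+j$.

For $j=1$ we need a sharper estimate. Let $x$ be the position of the shared particle, and let $k,k'$ be its predecessors in $\sigma,\sigma'$. Put $d=x-x_k$, $d'=x-x_{k'}$ and $\Delta_k=r_k(t_1)-x_k$. The kinetic part of $\Xi$ is exactly
$$d'\cdot(\Delta_{k'}-\Delta_k+d-d')/t_1 .$$

Shift paths $k'$ and $k$ by $d'\kappa(t)$ and $-d'\kappa(t)$. The Cameron–Martin density of this shift has conditional mean one given $X_0$. When $\sigma'\omega\in\mathcal G$, its logarithm is
$$d'\cdot(\Delta_{k'}-\Delta_k-d')/t_1$$
up to an error $\lesssim N^{-3\epsilon}$, by (a) and because $h/\sqrt{t_2}=N^{-3\epsilon}$. Since $h^2/t_1=N^{-2\epsilon}$ and $d\cdot d'\le(1+o(1))h^2$,
$$\mathbb E\big[\mathbf 1_{\mathcal G}(\sigma'\omega)e^\Xi\,\big|\,X_0\big]\le\exp\big[F+(1+o(1))h^2/t_1\big]\qquad(j=1).$$

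Combine the cases $j=0$, $j=1$ and $j\ge2$ using Eqs. (15) and (16). The remainder $\preceq b^2$ is negligible for small $\epsilon$, because $1/(Rt_1)\ge b$. Since $\mathbb E\mathcal L=\mathbb P(\mathcal G)$ and $\mathcal G$ holds w.o.p.,
$$\mathbb E(\mathcal L-\mathbf 1_{\mathcal G})^2\le\frac{1+o(1)}{t_1}\int\frac{\varpi^2}\mu\,d^2r .\tag{18}$$

*Proof of Theorem 2.* Let $A_1$ be the contribution of $[0,t_1]$ to $A$. On $\mathcal G$, reconnection changes it by
$$-\sum_{k\in\sigma}(x_k\times x_{\sigma k})_z+o(R^2)=-2\pi r_0^2+o(R^2).$$
Indeed, each of the $\preceq R/h$ steps has an error $\lesssim h\sqrt{t_1}$, and the sum is twice the signed area of the ring.

By Eq. (17), $\mathcal L-\mathbf 1_{\mathcal G}$ has conditional mean zero given the unordered $X_0$ and $X_{t_1}$. Its covariance with $A_1$ is $-(1+o(1))\int\varpi r\,d^2r$. Cauchy–Schwarz and Eq. (18) give
$$\mathbb E\operatorname{Var}(A_1\,|\,X_0,X_{t_1})\ge(1-o(1))\,t_1\,\frac{\big(\int\varpi r\,d^2r\big)^2}{\int(\varpi^2/\mu)\,d^2r}.$$

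There are $\lfloor\beta/t_1\rfloor\to\infty$ disjoint intervals of length $t_1$. They are independent given their unordered endpoints, so their conditional variances add. Let $N\to\infty$. Then let $\delta\to0$ and let $\varpi$ approach a multiple of $r\mu$. We obtain
$$\mathbb EA^2\ge(1-o(1))\,\beta\int r^2\mu .$$

It remains to evaluate $I$. Test $-\Delta u_b=4\pi\lambda(\rho^b-\mu)$ against $r^2$, cut off on the scale $R$. Lemma 3 gives, w.o.p.,
$$\Big|\sum_kr_k^2-\int r^2\mu\Big|\lesssim b^{-2}R^3+NRb=o(NR^2).$$
The exceptional event is negligible, because the exponential moment behind Eq. (9) bounds the second moment of $\overline{r_k^2}$ by a power of $N$. By stationarity, $I=(1+o(1))\int r^2\mu$. Together with $\gamma_{\rm sf}\le1$, this proves the theorem. ∎

### E. Local superfluid density

Let $n(r)$ be the particle density, and put $A_\psi=\sum_k\int\psi(r_k)\,\xi(r_k)\circ dr_k$. The local estimator of Kwon, Paesani and Whaley [16] is defined by
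$$\int\psi\,n_{\rm sf}\,r_\perp^2=\mathbb E[AA_\psi]/\beta .$$
The quadratic form $\int\psi^2n\,r_\perp^2-\mathbb EA_\psi^2/\beta$ is the static response of the corresponding current, so it is nonnegative. Apply Cauchy–Schwarz to this form and to $\mathbb EA_\psi^2$, and take the supremum over smooth $|\psi|\le1$:
$$\int|n-n_{\rm sf}|\,r_\perp^2\le I\sqrt{1-\gamma_{\rm sf}},\qquad\int|n_{\rm sf}|\,r_\perp^2\le I\sqrt{\gamma_{\rm sf}} .$$

Both theorems therefore have local versions. In 2D, at fixed $\lambda$ and $T$, the depletion of the outer layers seen in Ref. [1] carries a vanishing share of the inertia as $N\to\infty$. In 3D, the local superfluid density is small in the same weighted sense wherever Eq. (1) makes $\gamma_{\rm sf}$ small.

## IV. Discussion

The ordering found in Ref. [1] at one particle number and three couplings holds at every coupling once $N$ is large. Moreover, $T_2/T_3$ grows at least as fast as $N^{1/5}$.

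The proofs support the explanation by degeneracy. In 3D, adding particles enlarges the cloud at constant density, and superfluidity is lost when $(1+\beta)\chi^{1/18}$ is small. In 2D, the trap compresses the cloud to a density of order $N^{1/3}$. The gas becomes highly degenerate and locally weakly coupled, and ring exchanges around the whole trap become cheap.

The constants and $N_0(\lambda)$ are not explicit, so the theorems give no numerical prediction at $N=150$. The exponents have not been optimized. Degeneracy suggests $T_2\sim N^{1/3}$, which we have not proved. We also give no lower bound on $T_3$.
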